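\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sp}{S^{*}\mathbb{R}^{n}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}_{\alpha}^{*}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}

\begin{document}

\title[A short proof of the characterizations of $\HT^{1}_{FIO}(\Rn)$]{A short proof of the characterizations of the Hardy space $\HT^{1}_{FIO}(\Rn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Liu, Rozendaal and Song showed that the Hardy space $\HT^{1}_{FIO}(\Rn)$ for Fourier integral operators, which is defined by a conical square function, can also be described by a Littlewood--Paley $g$ function, by a maximal function, and by a $\Gs$ function for any $\alpha>2$. We give a short proof of their theorem. The three square functions are compared by truncating them in scale and applying the chain rule and Tonelli's theorem. This comparison uses no maximal inequality and no tent space theory.
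\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In dimensions $n\geq2$, a Fourier integral operator of order zero may lose $(n-1)/2$ derivatives on the classical Hardy space $H^{1}(\Rn)$ \cite{SSS}. Smith \cite{Smith} constructed a space $\HT^{1}_{FIO}(\Rn)$ on which there is no such loss, and Hassell, Portal and Rozendaal \cite{HPR} placed it in a scale $\HT^{p}_{FIO}(\Rn)$, $1\leq p\leq\infty$.

For $p<\infty$ the norm involves a conical square function, which averages over both positions and directions. In applications, such as those to rough wave equations in \cite{LRSwave}, it is useful to treat one direction at a time. Rozendaal \cite{Roz} showed that this is possible for $1<p<\infty$ and asked about $p=1$. That case was settled by Fan, Liu, Rozendaal and Song \cite{FLRS}. The purpose of this article is to give an elementary proof of their main theorem.

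\subsection{Statement of results}

Let $n\geq 2$ and $\Sp:=\Rn\times S^{n-1}$. The metric $d$ on $\Sp$ and its balls $B_{\tau}(x,\w)$ are recalled in Section \ref{sec:prelim}, as are the parabolic cutoffs $\ph_{\w}$ and the wave packets $\theta_{\w,\sigma}$. For $f\in\Sw'(\Rn)$, $(x,\w)\in\Sp$ and $\alpha>0$, the square functions under consideration are
\begin{align*}
S(f)(x,\w)&:=\Big(\int_{0}^{1}\fint_{B_{\sqrt{\sigma}}(x,\w)}|\theta_{\nu,\sigma}(D)f(y)|^{2}\,\ud y\ud\nu\frac{\ud\sigma}{\sigma}\Big)^{1/2},\\
G(f)(x,\w)&:=\Big(\int_{0}^{1}|\theta_{\w,\sigma}(D)f(x)|^{2}\frac{\ud\sigma}{\sigma}\Big)^{1/2},\\
\Gs(f)(x,\w)&:=\Big(\int_{0}^{1}\int_{\Sp}\frac{|\theta_{\nu,\sigma}(D)f(y)|^{2}}{\sigma^{n}(1+\sigma^{-1}d(x,\w;y,\nu)^{2})^{n\alpha}}\,\ud y\ud\nu\frac{\ud\sigma}{\sigma}\Big)^{1/2}.
\end{align*}
Given $\Phi\in\Sw(\Rn)$ with $\Phi(0)=1$, we also consider the maximal function
\[
M(f)(x,\w):=\sup_{\sigma>0}|\Phi(\sigma D)\ph_{\w}(D)f(x)|.
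\]
Low frequencies are measured with a fixed $q\in C^{\infty}_{c}(\Rn)$ which equals $1$ on $\{|\xi|\leq2\}$.

\begin{definition}\label{def:spaces}
For $Q=S$, $G$, $\Gs$ and $M$ respectively, the spaces $\HT^{1}_{FIO}(\Rn)$, $\HT^{1}_{FIO,G}(\Rn)$, $\HT^{1}_{FIO,\Gs}(\Rn)$ and $\HT^{1}_{FIO,\max}(\Rn)$ consist of the $f\in\Sw'(\Rn)$ with finite norm
\[
\|Q(f)\|_{L^{1}(\Sp)}+\|q(D)f\|_{L^{1}(\Rn)}.
\]
For $Q=M$ one also requires $\ph_{\w}(D)f$ to be a bounded distribution for almost every $\w$.
\end{definition}

These are the definitions of \cite{FLRS}, and the following is the main result of that article.

\begin{theorem}[Fan--Liu--Rozendaal--Song]\label{thm:main}
For every $\alpha>2$,
\[
\HT^{1}_{FIO}(\Rn)=\HT^{1}_{FIO,G}(\Rn)=\HT^{1}_{FIO,\max}(\Rn)=\HT^{1}_{FIO,\Gs}(\Rn),
\]
and the four norms are equivalent.
\end{theorem}

We obtain it by combining Theorems \ref{thm:square} and \ref{thm:max}.

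\subsection{Comparison to previous work}

The difficult part of Theorem \ref{thm:main} is to control $S(f)$ by $G(f)$. In \cite{FLRS} this is done with a maximal function of Peetre type, in the spirit of \cite{BPT}. That argument uses a reproducing formula over all scales, off-singularity bounds, Sobolev embeddings, two lemmas of Rychkov \cite{Rychkov}, and the vector-valued Hardy--Littlewood inequality on $L^{1/r}(\Sp;\ell^{2/r})$ for some $r<1$. Two further results supply the remaining square function estimates. The bound for $G(f)$ by $S(f)$ is a theorem of Auscher, Hofmann and Martell \cite{AHM}, and the bound for $\Gs(f)$ rests on a quantitative change of aperture in tent spaces \cite{Auscher,Roz}.

The closest later work is that of Liu, Rozendaal and Song \cite{LRS}, who extend the characterization in terms of the $\ph_{\w}(D)$ to $p<1$. They estimate the Peetre maximal function one scale at a time, which is more direct. They still pass through a Hardy--Littlewood maximal function with a small exponent, the vector-valued maximal inequality, and \cite{AHM}.

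Here all the square function estimates come from one statement, Proposition \ref{prop:key}. If $g_{t}$ is the part of a square function coming from scales $\sigma\geq t$, then
\[
2g_{0}=\int_{0}^{1}\frac{-\partial_{t}(g_{t}^{2})}{g_{t}}\,\ud t.
\]
We write both $\Gs(f)$ and $G(f)$ in this way. One numerator is a weighted average of the other, and a sub-mean value inequality compares the denominators pointwise. That comparison costs half of the decay $n\alpha$ of the weight. The other half is integrable, uniformly in the scale, when $\alpha>2$. The same argument applies with $S(f)$ in place of $G(f)$.

Dividing by a truncated square function is an old device from martingale theory (see \cite{Garsia}), and our model was the comparison of the square function with the conditional square function for a regular filtration. Mei used the identity above for operator-valued Hardy spaces \cite{Mei07} and for tent spaces \cite[proof of Theorem 2.1]{Mei08}. Pointwise bounds for truncated vertical square functions by conical ones occur in \cite{Mei07} and in work of Xia, Xiong and Xu \cite{XXX}. In those papers these tools enter duality arguments. Our contribution is to apply the identity to both sides of the desired inequality, so that neither duality nor a maximal function is needed. The sub-mean value inequality is not new in substance. It rests on a reproducing formula and wave packet estimates that go back to \cite{Roz} (see also \cite[Section 2.4]{LRS}), and we include a full proof.

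We quote two results without proof. One is the description \eqref{eq:metric}--\eqref{eq:volume} of the metric and its balls. The other is the classical characterization of $H^{1}(\Rn)$ in Theorem \ref{thm:classical}. The latter serves only to pass between $G(f)$ and $M(f)$ in each fixed direction, a step that we carry out as in \cite{FLRS}.

\subsection{Organization of this article}

Section \ref{sec:prelim} contains the definitions and a kernel estimate. The three square functions are compared in Section \ref{sec:square}, and the maximal function is treated in Section \ref{sec:max}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Points of $\Sp$ are written $z=(x,\w)$ or $z'=(y,\nu)$. The measure is $\ud z=\ud x\ud\w$, the measure of a set $B$ is $V(B)$, and $\|\cdot\|_{1}$ is the norm of $L^{1}(\Sp)$. We write $\hat{\xi}=\xi/|\xi|$, $\F$ for the Fourier transform, and $a(D)$ for the Fourier multiplier with symbol $a$. A tempered distribution is \emph{bounded} if its convolution with each Schwartz function lies in $L^{\infty}(\Rn)$.

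The constants in $\lesssim$ and $\eqsim$ may depend on $n$, $\alpha$ and the fixed cutoff functions, but not on $f$, on points or on scales. Inequalities between nonnegative quantities are understood in $[0,\infty]$, with $1/0=\infty$ and $0\cdot\infty=0$. From now on we fix $\alpha>2$ and set
\[
N:=n\alpha>2n.
\]

\subsection{The metric and two averaging operators}

Let $d$ be the sub-Riemannian metric on $\Sp$ determined by the product metric and the contact form $\w\cdot \ud x$, and let $B_{\tau}(z)$ be its open balls. By \cite[Lemmas 2.1 and 2.3]{HPR},
\begin{gather}
d(x,\w;y,\nu)^{2}\eqsim|\langle\w,x-y\rangle|+|x-y|^{2}+|\w-\nu|^{2},\label{eq:metric}\\
V(B_{\tau}(z))\eqsim\min(\tau^{2n},\tau^{n})\qquad(\tau>0).\label{eq:volume}
\end{gather}
For $0<\sigma<1$ put $\rho_{\sigma}(z,z'):=1+\sigma^{-1}d(z,z')^{2}$. This weight is symmetric and nonincreasing in $\sigma$, and the triangle inequality gives
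\begin{equation}\label{eq:triangle}
\rho_{\sigma}(z,z'')\leq2\rho_{\sigma}(z,z')\rho_{\sigma}(z',z'').
\end{equation}
The set where $2^{k}\leq\rho_{\sigma}(z,\cdot)<2^{k+1}$ has measure $\lesssim(2^{k}\sigma)^{n}$. Since $N/2>n$, summing over $k\geq0$ yields
\begin{equation}\label{eq:integrable}
\sigma^{-n}\int_{\Sp}\rho_{\sigma}(z,z')^{-N/2}\,\ud z'\lesssim1.
\end{equation}

For measurable $h\geq0$ on $\Sp$ and $0<\sigma<1$, define
\[
P_{\sigma}h(z):=\sigma^{-n}\int_{\Sp}\rho_{\sigma}(z,z')^{-N}h(z')\,\ud z',\qquad A_{\sigma}h(z):=\fint_{B_{\sqrt{\sigma}}(z)}h(z')\,\ud z'.
\]
Then $P_{\sigma}1\lesssim 1$ by \eqref{eq:integrable}, and
\begin{align}
P_{\sigma}h(z')&\lesssim\rho_{\sigma}(z,z')^{N}P_{\sigma}h(z),\label{eq:harnack}\\
P_{\sigma}A_{\sigma}h(z)&\eqsim P_{\sigma}h(z).\label{eq:PA}
\end{align}
Here \eqref{eq:harnack} is immediate from \eqref{eq:triangle}. For \eqref{eq:PA}, change the order of integration, and use that balls of radius $\sqrt{\sigma}$ have comparable measures and that $\rho_{\sigma}(z,z')\eqsim\rho_{\sigma}(z,z'')$ when $d(z',z'')<\sqrt{\sigma}$.

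\subsection{Wave packets}

Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be nonnegative and radial. The function $\ph$ equals $1$ near the origin and vanishes for $|\xi|>1$. The function $\Psi$ vanishes for $|\xi|\notin[\frac12,2]$, is a positive constant for $|\xi|\in[\frac34,\frac32]$, and is normalized by $\int_{0}^{\infty}\Psi(\sigma\xi)^{2}\frac{\ud\sigma}{\sigma}=1$ for $\xi\neq0$. For $\w\in S^{n-1}$, $\sigma>0$ and $\xi\in\Rn$, set
\begin{equation}\label{eq:phiw}
\ph_{\w}(\xi):=\int_{0}^{4}\Psi(\tau\xi)\,c_{\tau}\,\ph\Big(\frac{\hat{\xi}-\w}{\sqrt{\tau}}\Big)\frac{\ud\tau}{\tau},\qquad\theta_{\w,\sigma}(\xi):=\Psi(\sigma\xi)\ph_{\w}(\xi),
\end{equation}
where $\ph_{\w}(0):=0$ and $c_{\tau}:=\big(\int_{S^{n-1}}\ph(\frac{e_{1}-\nu}{\sqrt{\tau}})^{2}\ud\nu\big)^{-1/2}$. These functions are jointly smooth in $(\xi,\w,\sigma)$, and
\begin{equation}\label{eq:support}
\operatorname{supp}(\ph_{\w})\subseteq\big\{\xi\in\Rn: |\xi|\geq\tfrac18,\ |\hat{\xi}-\w|\leq(2/|\xi|)^{1/2}\big\}.
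\end{equation}
By rotation invariance,
\begin{equation}\label{eq:m}
m(\xi):=\int_{S^{n-1}}\ph_{\nu}(\xi)\,\ud\nu=\int_{0}^{4}\Psi(\tau\xi)\,b_{\tau}\frac{\ud\tau}{\tau},\qquad b_{\tau}:=c_{\tau}\int_{S^{n-1}}\ph\Big(\frac{e_{1}-\nu}{\sqrt{\tau}}\Big)\ud\nu.
\end{equation}
For $0<\tau\leq4$, a spherical cap of radius comparable to $\sqrt{\tau}$ has measure $\eqsim\tau^{(n-1)/2}$. Hence $c_{\tau}\eqsim\tau^{-(n-1)/4}$ and $b_{\tau}\eqsim\tau^{(n-1)/4}$. Keeping only those $\tau$ in \eqref{eq:m} for which $\frac34\leq\tau|\xi|\leq1$, we find that
\begin{equation}\label{eq:mlower}
m(\xi)\gtrsim|\xi|^{-(n-1)/4}\qquad(|\xi|\geq\tfrac14).
\end{equation}
Fix a radial $\chi\in C^{\infty}_{c}(\{\frac14<|\xi|<4\})$ which equals $1$ on $\operatorname{supp}(\Psi)$. For $0<\sigma<1$ we may then define
\[
\kappa_{\w,\sigma}(\xi):=\chi(\sigma\xi)\frac{\ph_{\w}(\xi)}{m(\xi)}.
\]

\begin{lemma}\label{lem:kernel}
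For all $(x,\w)\in\Sp$ and $0<\sigma<1$,
\[
|\F^{-1}(\kappa_{\w,\sigma})(x)|\lesssim\sigma^{-n}\big(1+\sigma^{-1}|\langle\w,x\rangle|+\sigma^{-1}|x|^{2}\big)^{-N}.
\]
\end{lemma}

\begin{proof}
After a rotation, $\w=e_{1}$. For $\eta=(\eta_{1},\eta_{\perp})\in\mathbb{R}\times\mathbb{R}^{n-1}$, write
\[
\xi=T\eta:=(\sigma^{-1}\eta_{1},\sigma^{-1/2}\eta_{\perp}),\qquad\zeta:=\sigma\xi=(\eta_{1},\sqrt{\sigma}\eta_{\perp}),\qquad v:=\sigma^{-1/2}(\hat{\zeta}-e_{1}).
\]
On the support of $\kappa_{e_{1},\sigma}\circ T$ we have $\frac14\leq|\zeta|\leq4$ and $|\hat{\zeta}-e_{1}|\leq\sqrt{8\sigma}$, by \eqref{eq:support}. In particular $|\eta|\lesssim1$ there.

On this support, all $\eta$-derivatives of $\zeta$ and $v$ are bounded uniformly in $\sigma$. For $\zeta$ this is clear. For $v$ and a multi-index $\beta=(\beta_{1},\beta_{\perp})$ we have
\[
\partial_{\eta}^{\beta}v=\sigma^{(|\beta_{\perp}|-1)/2}\,\partial_{\zeta}^{\beta}(\hat{\zeta}-e_{1}),
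\]
which is bounded if $\beta_{\perp}\neq0$. If $\beta_{\perp}=0$, then $\partial_{\zeta}^{\beta}(\hat{\zeta}-e_{1})$ is smooth and homogeneous on $\Rn\setminus\{0\}$ and vanishes on the positive $\zeta_{1}$-axis. It is therefore $O(|\hat{\zeta}-e_{1}|)=O(\sqrt{\sigma})$, as required.

For these $\xi$, only $\tau\in[\sigma/8,8\sigma]$ contribute to \eqref{eq:phiw} and \eqref{eq:m}, and the integrands are $c_{\tau}\Psi(\frac{\tau}{\sigma}\zeta)\ph(\sqrt{\sigma/\tau}\,v)$ and $b_{\tau}\Psi(\frac{\tau}{\sigma}\zeta)$. So $\sigma^{(n-1)/4}\ph_{e_{1}}(\xi)$ and $\sigma^{-(n-1)/4}m(\xi)$ are uniformly bounded, together with each of their $\eta$-derivatives. The second function is also bounded below, by \eqref{eq:mlower}. Thus the functions $\sigma^{(n-1)/2}\kappa_{e_{1},\sigma}\circ T$ form a bounded subset of $\Sw(\Rn)$. Since $\det T=\sigma^{-(n+1)/2}$,
\[
|\F^{-1}(\kappa_{e_{1},\sigma})(x)|=\sigma^{-(n+1)/2}|\F^{-1}(\kappa_{e_{1},\sigma}\circ T)(Tx)|\lesssim\sigma^{-n}(1+|Tx|^{2})^{-N}.
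\]
Finally, $1+|Tx|^{2}\gtrsim1+\sigma^{-1}|x_{1}|+\sigma^{-1}|x|^{2}$ because $\sigma<1$.
\end{proof}

\section{The square function characterizations}\label{sec:square}

In this section we show that $S(f)$, $G(f)$ and $\Gs(f)$ have comparable $L^{1}$ norms. For $f\in\Sw'(\Rn)$ we write
\[
u_{\sigma}(x,\w):=|\theta_{\w,\sigma}(D)f(x)|,
\]
which is a continuous function of $(x,\w,\sigma)$.

\subsection{Preliminary results}

The wave packets enter the argument only through the following sub-mean value inequality.

\begin{lemma}\label{lem:submean}
For all $f\in\Sw'(\Rn)$ and $0<\sigma<1$ one has $u_{\sigma}\lesssim P_{\sigma}u_{\sigma}$ on $\Sp$.
\end{lemma}

\begin{proof}
The definitions of $m$ and $\kappa_{\w,\sigma}$ give $\theta_{\w,\sigma}=\int_{S^{n-1}}\kappa_{\w,\sigma}\theta_{\nu,\sigma}\,\ud\nu$. The integrand is a continuous $\Sw(\Rn)$-valued function of $\nu$, and by \eqref{eq:support} it vanishes unless $|\nu-\w|\leq4\sqrt{\sigma}$. Hence
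\[
u_{\sigma}(x,\w)\leq\int_{|\nu-\w|\leq4\sqrt{\sigma}}\int_{\Rn}|\F^{-1}(\kappa_{\w,\sigma})(x-y)|\,u_{\sigma}(y,\nu)\,\ud y\ud\nu.
\]
For such $\nu$, Lemma \ref{lem:kernel} and \eqref{eq:metric} bound the kernel by a multiple of $\sigma^{-n}\rho_{\sigma}(x,\w;y,\nu)^{-N}$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
Let $U_{\sigma}(z)\geq0$ be a measurable function of $(z,\sigma)\in\Sp\times(0,1)$. Suppose that $U_{\sigma}\leq C_{0}P_{\sigma}U_{\sigma}$ on $\Sp$, for some $C_{0}>0$ and all $0<\sigma<1$. Then
\[
\Big\|\Big(\int_{0}^{1}U_{\sigma}^{2}\frac{\ud\sigma}{\sigma}\Big)^{1/2}\Big\|_{1}\eqsim\Big\|\Big(\int_{0}^{1}P_{\sigma}(U_{\sigma}^{2})\frac{\ud\sigma}{\sigma}\Big)^{1/2}\Big\|_{1},
\]
with constants depending only on $n$, $\alpha$ and $C_{0}$.
\end{proposition}

\begin{proof}
For $0\leq t<1$ set
\[
g_{t}:=\Big(\int_{t}^{1}U_{\sigma}^{2}\frac{\ud\sigma}{\sigma}\Big)^{1/2},\qquad g_{t}^{*}:=\Big(\int_{t}^{1}P_{\sigma}(U_{\sigma}^{2})\frac{\ud\sigma}{\sigma}\Big)^{1/2}.
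\]
Since $P_{\sigma}1\lesssim1$, the hypothesis and the Cauchy--Schwarz inequality give $U_{\sigma}^{2}\lesssim P_{\sigma}(U_{\sigma}^{2})$. So $g_{0}\lesssim g_{0}^{*}$, which is one half of the claim. Moreover, for $\sigma\geq t>0$ we have $\rho_{\sigma}\leq\rho_{t}$, and then \eqref{eq:harnack} shows that $U_{\sigma}(z')^{2}\lesssim\rho_{t}(z,z')^{N}P_{\sigma}(U_{\sigma}^{2})(z)$. Integrating over $\sigma\in(t,1)$, we get
\begin{equation}\label{eq:compare}
g_{t}(z')\lesssim\rho_{t}(z,z')^{N/2}g_{t}^{*}(z)\qquad(z,z'\in\Sp,\ 0<t<1).
\end{equation}

For the other half we may assume that $\|g_{0}\|_{1}<\infty$. Then $g_{t}$ and $g_{t}^{*}$ are finite everywhere for $t>0$. Indeed, $U_{\sigma}\leq C_{0}\sigma^{-n}\|U_{\sigma}\|_{1}$ by hypothesis, so Minkowski's integral inequality yields
\[
g_{t}\lesssim g_{t}^{*}\lesssim t^{-n}\Big(\int_{t}^{1}\|U_{\sigma}\|_{1}^{2}\frac{\ud\sigma}{\sigma}\Big)^{1/2}\leq t^{-n}\|g_{0}\|_{1}.
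\]
Thus, at each point of $\Sp$, both $g_{t}^{2}$ and $(g_{t}^{*})^{2}$ are locally absolutely continuous in $t>0$ and tend to $0$ as $t\to1$. The chain rule gives
\begin{equation}\label{eq:chain}
2g_{0}=\int_{0}^{1}\frac{U_{t}^{2}}{g_{t}}\frac{\ud t}{t},\qquad 2g_{0}^{*}=\int_{0}^{1}\frac{P_{t}(U_{t}^{2})}{g_{t}^{*}}\frac{\ud t}{t}.
\end{equation}
(If a denominator vanishes at $t_{0}$, then its numerator vanishes almost everywhere on $(t_{0},1)$, and that interval contributes nothing.) Now use \eqref{eq:chain}, \eqref{eq:compare}, Tonelli's theorem, \eqref{eq:integrable}, and \eqref{eq:chain} again:
\begin{align*}
2\|g_{0}^{*}\|_{1}&=\int_{0}^{1}\int_{\Sp}\int_{\Sp}t^{-n}\rho_{t}(z,z')^{-N}\,\frac{U_{t}(z')^{2}}{g_{t}^{*}(z)}\,\ud z'\ud z\frac{\ud t}{t}\\
&\lesssim\int_{0}^{1}\int_{\Sp}\Big(t^{-n}\int_{\Sp}\rho_{t}(z,z')^{-N/2}\,\ud z\Big)\frac{U_{t}(z')^{2}}{g_{t}(z')}\,\ud z'\frac{\ud t}{t}\\
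&\lesssim\int_{\Sp}\int_{0}^{1}\frac{U_{t}(z')^{2}}{g_{t}(z')}\frac{\ud t}{t}\,\ud z'=2\|g_{0}\|_{1}.\qedhere
\end{align*}
\end{proof}

\subsection{The main equivalence}

It remains to apply Proposition \ref{prop:key} twice.

\begin{theorem}\label{thm:square}
For all $f\in\Sw'(\Rn)$,
\[
\|G(f)\|_{1}\eqsim\|\Gs(f)\|_{1}\eqsim\|S(f)\|_{1}.
\]
In particular, $\HT^{1}_{FIO,G}(\Rn)=\HT^{1}_{FIO,\Gs}(\Rn)=\HT^{1}_{FIO}(\Rn)$ with equivalent norms.
\end{theorem}

\begin{proof}
By definition, $\Gs(f)^{2}=\int_{0}^{1}P_{\sigma}(u_{\sigma}^{2})\frac{\ud\sigma}{\sigma}$. So the first equivalence is Proposition \ref{prop:key} for $U_{\sigma}=u_{\sigma}$, the hypothesis being Lemma \ref{lem:submean}.

For the second, take $U_{\sigma}:=(A_{\sigma}(u_{\sigma}^{2}))^{1/2}$. Then $S(f)^{2}=\int_{0}^{1}U_{\sigma}^{2}\frac{\ud\sigma}{\sigma}$, and $P_{\sigma}(U_{\sigma}^{2})\eqsim P_{\sigma}(u_{\sigma}^{2})$ by \eqref{eq:PA}. The hypothesis of Proposition \ref{prop:key} follows from Lemma \ref{lem:submean}, \eqref{eq:harnack}, \eqref{eq:PA} and the Cauchy--Schwarz inequality:
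\[
U_{\sigma}(z)\lesssim\sup_{z'\in B_{\sqrt{\sigma}}(z)}P_{\sigma}u_{\sigma}(z')\lesssim P_{\sigma}u_{\sigma}(z)\eqsim P_{\sigma}A_{\sigma}u_{\sigma}(z)\leq P_{\sigma}U_{\sigma}(z).\qedhere
\]
\end{proof}

\section{Maximal function characterization}\label{sec:max}

Neither $G(f)$ nor $M(f)$ mixes directions, so the two can be compared for each fixed $\w$ by Euclidean theory. In the following classical statement, the maximal function part is due to Fefferman and Stein \cite{FS} (see also \cite[Theorem 2.1.4]{Grafakos}). For the square function part, see \cite{Uchiyama} or \cite{BPT}.

\begin{theorem}\label{thm:classical}
Let $h\in\Sw'(\Rn)$ be such that $\F h$ vanishes near the origin. Then the following conditions are equivalent:
\begin{enumerate}
\item $h\in H^{1}(\Rn)$;
\item $h$ is a bounded distribution and $\sup_{\sigma>0}|\Phi(\sigma D)h|\in L^{1}(\Rn)$;
\item $\big(\int_{0}^{\infty}|\Psi(\sigma D)h|^{2}\frac{\ud\sigma}{\sigma}\big)^{1/2}\in L^{1}(\Rn)$.
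\end{enumerate}
When they hold, the $L^{1}(\Rn)$ norms in (2) and (3) are comparable to $\|h\|_{H^{1}(\Rn)}$, with constants depending only on $n$, $\Phi$ and $\Psi$.
\end{theorem}

For general $h$, condition (3) says that $h-p\in H^{1}(\Rn)$ for some polynomial $p$. The assumption on $\F h$ forces $p=0$, because $\F(h-p)$ is continuous.

\begin{theorem}\label{thm:max}
The spaces $\HT^{1}_{FIO,G}(\Rn)$ and $\HT^{1}_{FIO,\max}(\Rn)$ coincide. Both norms are equivalent to
\begin{equation}\label{eq:H1norm}
\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{H^{1}(\Rn)}\,\ud\w+\|q(D)f\|_{L^{1}(\Rn)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f\in\Sw'(\Rn)$ satisfy $q(D)f\in L^{1}(\Rn)$, and set $\widetilde{G}(f):=\big(\int_{0}^{\infty}u_{\sigma}^{2}\frac{\ud\sigma}{\sigma}\big)^{1/2}$. By \eqref{eq:support}, Theorem \ref{thm:classical} applies to $h=\ph_{\w}(D)f$ for every $\w$. Integrating over $\w$, we see that $f\in\HT^{1}_{FIO,\max}(\Rn)$ if and only if $\widetilde{G}(f)\in L^{1}(\Sp)$, and that in this case
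\[
\|M(f)\|_{1}\eqsim\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{H^{1}(\Rn)}\,\ud\w\eqsim\|\widetilde{G}(f)\|_{1}.
\]

It remains to remove the scales $\sigma\geq1$. For $\sigma>16$ one has $\theta_{\w,\sigma}=0$, by \eqref{eq:support}. For $1\leq\sigma\leq16$, the functions $\theta_{\w,\sigma}$ are supported in $\{|\xi|\leq2\}$, where $q=1$. By smoothness and compactness they form a bounded subset of $\Sw(\Rn)$. Hence, for such $\sigma$,
\[
u_{\sigma}(x,\w)=|\theta_{\w,\sigma}(D)q(D)f(x)|\lesssim\int_{\Rn}\frac{|q(D)f(y)|}{(1+|x-y|)^{n+1}}\,\ud y.
\]
It follows that
\[
\|G(f)\|_{1}\leq\|\widetilde{G}(f)\|_{1}\lesssim\|G(f)\|_{1}+\|q(D)f\|_{L^{1}(\Rn)}.\qedhere
\]
\end{proof}

Theorems \ref{thm:square} and \ref{thm:max} together prove Theorem \ref{thm:main}. They also show that \eqref{eq:H1norm} is an equivalent norm on $\HT^{1}_{FIO}(\Rn)$, which is the form in which the question was raised in \cite[Remark 4.3]{Roz}.

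\end{document}
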